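\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Interactions under unknown Gaussian errors]{Root-$n$ estimation of odds ratio
and graphical models under Gaussian measurement error of unknown covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
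\maketitle

\noindent{\small\textsc{Abstract.}
We consider a pair of random vectors $(X,Y)$ with law $e^{x\cdot Ay}\mu(dx)\nu(dy)$, where the
matrix $A$ and the measures $\mu,\nu$ are unknown. This is the semi-parametric odds ratio model, and
also the entropic optimal transport model of matching. Each pair is observed once, with an additive
Gaussian error whose covariance matrix is arbitrary and unknown. We prove that $A$ can be estimated
at the rate $n^{-1/2}$ when $(X,Y)$ has tails lighter than Gaussian. The errors may be large and no
smoothness of $\mu$ or $\nu$ is needed. With Gaussian tails, $A$ need not be identifiable. If $A$ is
invertible, the error covariance is estimated at the rate $n^{-1/2}$ as well. A second estimator of
$A$ is asymptotically Gaussian. For pairwise graphical models of bounded degree on $p$ variables
with unknown node potentials, we obtain the minimax rate $\sqrt{\log p/n}$, which is the rate
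without measurement error.

\medskip
\noindent\textsc{R\'esum\'e.}
Un couple de loi $e^{x\cdot Ay}\mu(dx)\nu(dy)$, o\`u $\mu$ et $\nu$ sont inconnues, est observ\'e
avec une erreur gaussienne de covariance inconnue. Si ses queues sont plus l\'eg\`eres que celles
d'une gaussienne, nous estimons $A$ \`a la vitesse $n^{-1/2}$. Pour les mod\`eles graphiques de
degr\'e born\'e \`a $p$ sommets, nous obtenons la vitesse minimax $\sqrt{\log p/n}$.

\medskip
\noindent\emph{Keywords:} errors in variables, deconvolution, odds ratio model, inverse optimal
transport, graphical models.

\noindent\emph{MSC 2020:} Primary 62G05, 62F12; Secondary 62H22, 62C20.}

\section{Introduction}

In the semi-parametric odds ratio model, a pair $Z=(X,Y)\in\R^{d_1}\times\R^{d_2}$ has distribution
\begin{equation}\label{model}
P(dx,dy)=e^{x\cdot Ay}\,\mu(dx)\,\nu(dy).
\end{equation}
The $d_1\times d_2$ matrix $A$ describes the dependence between $X$ and $Y$. The measures $\mu$ and
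$\nu$, which may be discrete or continuous, are nuisance parameters. The model contains logistic
regression and the proportional likelihood ratio model \cite{Chen,Osius,LuoTsai}. In economics it
describes the equilibrium of a matching market, and $A$ is called the affinity matrix \cite{DG}. Its
version with $p$ variables is the pairwise graphical model
\begin{equation}\label{graph}
P(dz)=\exp\Big(\sum_{j<k}\theta_{jk}z_jz_k\Big)\prod_{j=1}^p\nu_j(dz_j)
\end{equation}
with unknown node measures $\nu_j$ \cite{YNL}, of which the Ising model is a special case.

In many applications $Z$ is measured imprecisely, for instance when its coordinates are personality
scores or gene expression levels. We suppose that we observe $n$ independent copies
$U_1,\dots,U_n$ of
\begin{equation}\label{error}
U=Z+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\Sigma)\ \text{ independent of } Z .
\end{equation}
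The matrix $\Sigma$ is unknown and need not be diagonal. There are no replicates, instruments or
validation data. The problem is to find the rate at which $A$, or $\theta$, can be estimated.

\subsection{Earlier results and ideas}

Without errors, $\mu$ and $\nu$ can be eliminated by exchanging the values of $X$ between two
observations. This idea goes back to Kalbfleisch \cite{Kalb} and Liang and Qin \cite{LiangQin}, and
it gives parametric rates in \eqref{model} and \eqref{graph} \cite{YNL}.

With Gaussian errors, the natural approach is to estimate $P$ first. This leads to logarithmic
rates, even when $\Sigma$ is known \cite{Fan}. When the error variance is unknown, it is itself
estimable only at a logarithmic rate in the univariate problem \cite{Matias,BM}. Gassiat, Le Corff
and Leh\'ericy \cite{GLL} allow an arbitrary error law with two independent blocks. They identify a
signal that has dependent components and tails lighter than Gaussian, and they show that the minimax
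rate for its density is a power of $\log\log n/\log n$.

Parametric rates are known in special models. Reiers{\o}l \cite{Reiersol} showed that
non-normality of the covariate identifies a straight line when the covariance of the Gaussian errors
is unknown. Stefanski and Carroll \cite{SC} treat generalized linear models, with known error
covariance and an exactly observed response from a known family.

For graphical models, Loh and Wainwright \cite{LW} treat Gaussian variables with known error
covariance. If the errors have unknown variances, a Gaussian graph is identified only up to an
equivalence class \cite{KHC,Zahin}. Goel, Kane and Klivans \cite{GKK} learn Ising models in
polynomial time when spins are flipped with known probabilities or are missing at random. Zhang,
Abdi and Fekri \cite{ZAF} allow unknown marginals in a Gaussian copula model, but they need so many
measurements of each sample that the effective error variance tends to zero.

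We know of no earlier result giving a polynomial rate for $A$ or $\theta$ in
\eqref{model}--\eqref{error} when all coordinates are mismeasured and the base measures are unknown,
even if $\Sigma$ is known.

\subsection{Our results}

We show that the parametric rate is attainable with $\mu$, $\nu$ and $\Sigma$ all unknown, provided
that $\E e^{c|Z|^2}$ is finite for every $c$. A least squares estimator $\widehat A_1$ has quadratic
risk $O(1/n)$. The same procedure estimates $\Sigma$ at this rate when $A$ is invertible. In
\eqref{graph} with bounded degree, the rows of $\theta$ are estimated at the minimax rate
$\sqrt{\log p/n}$ for every $\Sigma$ with bounded diagonal. A second estimator $\widehat A_2$ is
asymptotically Gaussian. The tail condition cannot be relaxed to Gaussian tails.

The proofs rest on the following identity. Let $(\tilde X,\tilde Y)$ be an independent copy of
$(X,Y)$, and let $q$ be a polynomial that changes sign when $x$ and $\tx$ are exchanged. Then
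$q\,e^{-x\cdot Ay-\tx\cdot A\ty}$ has mean zero for all $\mu$ and $\nu$. This function is the
exponential of a quadratic form in each observation, and its correction for Gaussian errors diverges
when $\Sigma$ is large. However, it may be multiplied by any weight that is invariant under the
exchange. With the weight $e^{(x+\tx)\cdot A(y+\ty)}$ we get
\begin{equation}\label{cross}
\E\big[q(Z,\tilde Z)\,e^{X\cdot A\tilde Y+\tilde X\cdot AY}\big]=0 .
\end{equation}
The exponent is now \emph{linear} in each observation, so it can be corrected whatever the size of
$\Sigma$. Choosing a weight to make a criterion deconvolvable is a device of Martin-Magniette and
Taupin \cite{MMT} and Butucea and Taupin \cite{BT}.

It remains to handle the unknown $\Sigma$, which cannot always be estimated at a polynomial rate. We
prove that a wrong value of $\Sigma$ perturbs \eqref{cross} exactly linearly in three explicit
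matrices. We then prove that the equations \eqref{cross} separate these matrices from the error in
$A$, unless $\mu$ or $\nu$ has a Gaussian projection.

Section~\ref{s:model} gives the assumptions. The two estimators are studied in
Sections~\ref{s:first} and~\ref{s:second}. Section~\ref{s:ex} contains examples and
Section~\ref{s:comment} discusses the limits of the results. Proofs are in Section~\ref{s:proofs},
with two technical lemmas in the Appendix.

\section{Model, assumptions and notation}\label{s:model}

\textbf{Notation.} Put $d=d_1+d_2$. For real or complex vectors, $a\cdot a'=\sum_ia_ia_i'$, without
conjugation, and $|a|$ is the Euclidean norm. The operator norm of a matrix is $\|\cdot\|$. A
$d\times d$ matrix $T$ has blocks $T_{11},T_{12},T_{21},T_{22}$ of the sizes given by $(x,y)$. A
point of $\C^{2d}$ is written $\bz=(z,\tz)=(x,y,\tx,\ty)$. We write $\mathbb M$ for the space of
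real $d_1\times d_2$ matrices. For $h=(h_1,\dots,h_4)\in\mathbb M^4$ we put
$|h|=\sum_i\|h_i\|$.

\medskip
\textbf{Model assumptions.} Fix $\lambda,\kappa,\sigma>0$ and a function
$K:(0,\infty)\to[1,\infty)$. Let $\Omega$ be the set, assumed nonempty, of triples
$\omega=(A,P,\Sigma)$ such that
\begin{itemize}
\item[$(\mathbf A_1)$] $\|A\|\le\lambda$, and $e^{-x\cdot Ay}P(dx,dy)$ is a product measure;
\item[$(\mathbf A_2)$] $\int e^{c|z|^2}P(dz)\le K(c)$ for every $c>0$;
\item[$(\mathbf A_3)$] $\Cov_P(X)\succeq\kappa I$ and $\Cov_P(Y)\succeq\kappa I$;
\item[$(\mathbf A_4)$] $0\preceq\Sigma\preceq\sigma^2I$.
\end{itemize}
Assumption $(\mathbf A_2)$ holds for bounded variables, and for tails of order $e^{-|z|^\gamma}$
with $\gamma>2$. The matrix $\Sigma$ may be singular, so some coordinates may be observed exactly.
No relation between $\lambda$ and $\sigma$ is imposed. With weak convergence for $P$, the set
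$\Omega$ is compact (Lemma~\ref{l:compact}). Constants denoted by $C$ depend only on
$d_1,d_2,\lambda,\kappa,\sigma$ and $K$, unless stated otherwise.

\medskip
\textbf{Laplace transforms.} For $\zeta\in\C^d$ let
\[
L_P(\zeta)=\int e^{\zeta\cdot z}P(dz),\qquad
\Phi_\omega(\zeta)=\E_\omega e^{\zeta\cdot U}=L_P(\zeta)\,e^{\zeta\cdot\Sigma\zeta/2}.
\]
Since $t\cdot z\le c|z|^2+|t|^2/(4c)$, we have
\begin{equation}\label{Lbound}
L_P(t)\le K(c)\,e^{|t|^2/(4c)}\qquad(t\in\R^d,\ c>0).
\end{equation}
Put $b=2\sigma^2+2$. Let $\cH$ be the Fock space of entire functions on $\C^d$, with norm
\[
\|f\|_{\cH}^2=(b/\pi)^d\int_{\C^d}|f(\zeta)|^2e^{-b|\zeta|^2}d\zeta .
\]
Write $\mathsf e_u(\zeta)=e^{\zeta\cdot u}$ for $u\in\R^d$. The reproducing property of $\cH$ gives
\begin{equation}\label{rk}
\langle f,\mathsf e_u\rangle_{\cH}=f(u/b),\qquad |f(\zeta)|\le\|f\|_{\cH}\,e^{b|\zeta|^2/2}.
\end{equation}
By \eqref{Lbound} with $c=1$, we have $\E_\omega|e^{\zeta\cdot U}|^2\le K(1)e^{(b-1)|\zeta|^2}$.
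Hence $\E_\omega\|\mathsf e_U\|_{\cH}^2\le V:=K(1)b^d$. By dominated convergence,
$\omega\mapsto\Phi_\omega$ is continuous from $\Omega$ to $\cH$. The empirical transform
$\widehat\Phi_n=n^{-1}\sum_i\mathsf e_{U_i}$ satisfies
\begin{equation}\label{var}
\E_\omega\|\widehat\Phi_n-\Phi_\omega\|_{\cH}^2\le V/n .
\end{equation}

\section{Construction and study of the first estimator}\label{s:first}

\subsection{Construction}

By \eqref{rk}, the least squares criterion
\[
S_n(\omega)=\|\Phi_\omega\|_{\cH}^2-\frac2n\sum_{i=1}^n\Phi_\omega(U_i/b)
\]
differs from $\|\widehat\Phi_n-\Phi_\omega\|^2_{\cH}$ by a term free of $\omega$. It is a maximum
mean discrepancy criterion \cite{Briol}, with kernel $e^{u\cdot u'/b}$. Since $S_n$ is continuous on
the compact set $\Omega$, it has a measurable minimizer
\[
\widehat\omega=(\widehat A_1,\widehat P,\widehat\Sigma)\in\arg\min_{\omega\in\Omega}S_n(\omega).
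\]

\subsection{Rate of convergence}

For $\omega=(A,P,\Sigma)$ and $\omega'=(A',P',\Sigma')$, put $T=\Sigma-\Sigma'$ and
\[
h(\omega,\omega')=(A'-A,\ T_{11}A,\ AT_{22},\ T_{12})\in\mathbb M^4 .
\]
The main step is that this quantity is a Lipschitz function of the observed transform.

\begin{theo}\label{t:stab}
The map $\omega\mapsto\Phi_\omega$ is injective on $\Omega$. There is a constant $C$ such that, for
all $\omega,\omega'\in\Omega$,
\[
|h(\omega,\omega')|\le C\,\|\Phi_\omega-\Phi_{\omega'}\|_{\cH}.
\]
\end{theo}

\begin{theo}\label{t:rate}
\textbf{1)} For all $n\ge1$ and $\omega\in\Omega$, we have
$\E_\omega|h(\omega,\widehat\omega)|^2\le C/n$. In particular,
\[
\sup_{\omega\in\Omega}\E_\omega\|\widehat A_1-A\|^2\le C/n .
\]
\textbf{2)} If $d_1=d_2$ and $A$ is invertible, then
$\E_\omega\|\widehat\Sigma-\Sigma\|^2\le C(1+\|A^{-1}\|^2)/n$.

\noindent\textbf{3)} Suppose that $K(c)\ge e^{cd}$ for all $c$ and that $\kappa\le1/2$. Let
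$t=\min\{\lambda,1/2,\sqrt{(\log2)/n}\}$. Then every estimator $\widehat A$ satisfies
$\sup_{\omega\in\Omega}\mathbb P_\omega(\|\widehat A-A\|\ge t/2)\ge1/4$.
\end{theo}

Part 2) contrasts with the logarithmic rates for the error variance in \cite{Matias,BM}. The
dependence between $X$ and $Y$ supplies the information that replicates would otherwise supply.

\subsection{Consequence: graphical models in high dimension}\label{s:graph}

Let $s\ge1$ and $p\ge2s+1$. In \eqref{graph}, regard $\theta$ as a symmetric matrix with zero
diagonal and rows $\theta_j$. Let $\mathcal G$ be the class of models \eqref{graph}--\eqref{error}
such that
\begin{itemize}
\item[$(\mathbf G_1)$] each row $\theta_j$ has at most $s$ nonzero entries, and
$|\theta_j|\le\lambda$;
\item[$(\mathbf G_2)$] $\E e^{cZ_j^2}\le K(c)$ for all $j$ and all $c>0$;
\item[$(\mathbf G_3)$] every principal submatrix of $\Cov(Z)$ of order $2s$ is $\succeq\kappa I$;
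\item[$(\mathbf G_4)$] $\Sigma$ is any covariance matrix with $\Sigma_{jj}\le\sigma^2$ for all $j$.
\end{itemize}
Let $\Omega_s$ be the set $\Omega$ with $d_1=1$ and $d_2=2s$, in which $\sigma^2$ is replaced by
$(2s+1)\sigma^2$ and $K(c)$ by $K((2s+1)c)$. In this subsection $\cH$ and $V$ refer to $\Omega_s$.

Fix $\eta\in(0,1)$, and let $B$ be the smallest odd integer with $B\ge8\log(p^{2s+1}/\eta)$. Take
$B$ disjoint blocks of $\lfloor n/B\rfloor$ observations. For a node $j$ and a set $J\not\ni j$ of
$2s$ nodes, let $\widehat\Phi^{\,l}_{j,J}$ be the empirical transform of the coordinates $(j,J)$ in
block $l$. Following the median-of-means method \cite{Minsker}, put
\[
M_{j,J}(\omega)=\operatorname*{median}_{1\le l\le B}
\|\widehat\Phi^{\,l}_{j,J}-\Phi_\omega\|_{\cH},\qquad\omega\in\Omega_s .
\]
As in \cite{BMS}, we check a proposed neighborhood against its supersets. A \emph{candidate} for
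node $j$ consists of
\begin{itemize}
\item a set $N\not\ni j$ of $s$ nodes and a vector $a\in\R^p$ supported in $N$;
\item for each set $J\supset N$ with $|J|=2s$ and $j\notin J$, a triple $\omega_J\in\Omega_s$ whose
matrix is the row vector $(a_k)_{k\in J}$.
\end{itemize}
The candidates form a compact set. We choose one that minimizes $\max_JM_{j,J}(\omega_J)$, and we
denote its vector $a$ by $\widehat\theta_j$.

\begin{theo}\label{t:graph}
\textbf{1)} There is $C=C(s,\lambda,\kappa,\sigma,K)$ such that, for $n\ge B$ and every model in
$\mathcal G$, with probability at least $1-\eta$,
\[
\max_{1\le j\le p}|\widehat\theta_j-\theta_j|\le C\sqrt{\frac{\log(p/\eta)}{n}} .
\]
\textbf{2)} Suppose that $K(c)\ge e^c$ for all $c$ and that $\kappa\le1/2$. Let
$t=\min\{\lambda,1/2,\sqrt{(\log p)/n}\}$. For every estimator, there is a model in $\mathcal G$
under which $\max_j|\widehat\theta_j-\theta_j|\ge t/2$ with probability at least $1/4$.
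\end{theo}

In particular, suppose that the nonzero $|\theta_{jk}|$ are at least $\theta_{\min}$. Thresholding
at $\theta_{\min}/2$ then recovers the graph exactly from
$O(\theta_{\min}^{-2}\log(p/\eta))$ observations, with probability at least $1-\eta$.

\section{Construction and study of the second estimator}\label{s:second}

\subsection{Construction}

Let $\cQ$ be the space of real polynomials in $(x,y,\tx,\ty)$ that change sign under the exchange
$x\leftrightarrow\tx$ and also under the exchange $y\leftrightarrow\ty$. Put
\[
x^-=x-\tx,\quad y^-=y-\ty,\quad\nabla_x^-=\nabla_x-\nabla_{\tx},\quad
\nabla_y^-=\nabla_y-\nabla_{\ty}.
\]
For $h\in\mathbb M^4$, define the differential operator
\[
\sL_{A,h}=x^-\!\cdot(Ah_4^\top A-h_1)y^--(h_2y^-)\cdot\nabla_x^-
-(h_3^\top x^-)\cdot\nabla_y^-+\nabla_x^-\cdot h_4\nabla_y^- .
\]
For $q\in\cQ$ and $\omega\in\Omega$, define a linear form on $\mathbb M^4$ by
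\begin{equation}\label{Lambda}
\Lambda_q^\omega(h)=\frac12\int e^{x\cdot A\ty+\tx\cdot Ay}\,(\sL_{A,h}q)\;d(P\otimes P).
\end{equation}
We shall see that it is the derivative of the estimating equation \eqref{cross}.

\begin{lem}\label{l:inj}
If $\Lambda_q^\omega(h)=0$ for all $q\in\cQ$, then $h=0$. Moreover, there are
$q_1,\dots,q_r\in\cQ$ such that the map
$\Lambda^\omega=(\Lambda^\omega_{q_l})_{l\le r}:\mathbb M^4\to\R^r$ is injective for every
$\omega\in\Omega$.
\end{lem}

Let $\Gamma^\omega:\R^r\to\mathbb M$ be the first component of the Moore--Penrose inverse of
$\Lambda^\omega$. Then $\Gamma^\omega\Lambda^\omega h=h_1$, and $\Gamma^\omega$ is continuous in
$\omega$. For $q\in\cQ$, $f\in\cH$ and $\tz\in\C^d$, put
\begin{equation}\label{G}
(\sG_q^\omega f)(\tz)=\Big[q(\nabla_\zeta,\tz)\big(f(\zeta)\,e^{-\zeta\cdot\Sigma\zeta/2}\big)
\Big]_{\zeta=(A\ty,\,A^\top\tx)} .
\end{equation}
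Define
\[
\ell^\omega(f)=\Big(2\int\sG^\omega_{q_l}f\,dP\Big)_{l\le r},\qquad
\psi^\omega(u)=\Gamma^\omega\ell^\omega(\mathsf e_u)\in\mathbb M .
\]
The second estimator is the one-step correction
\[
\widehat A_2=\widehat A_1-\frac1n\sum_{i=1}^n\psi^{\widehat\omega}(U_i).
\]

\subsection{Asymptotic properties}

\begin{theo}\label{t:clt}
For every $\omega\in\Omega$, the variable $\psi^\omega(U)$ is centered and square integrable, and
\[
\sqrt n\,(\widehat A_2-A)=-\frac1{\sqrt n}\sum_{i=1}^n\psi^\omega(U_i)+o_P(1).
\]
Thus $\sqrt n(\widehat A_2-A)$ converges in law to a centered Gaussian matrix with the covariance of
$\psi^\omega(U)$. The empirical covariance of the $\psi^{\widehat\omega}(U_i)$ estimates it
consistently.
\end{theo}

The theorem holds at every point of $\Omega$. This includes boundary points and matrices $A$ of
deficient rank.

\section{Examples}\label{s:ex}

\begin{exem}[\textbf{Matching and inverse optimal transport}]
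The entropic optimal coupling of two laws for the surplus $x\cdot Ay$ has the form \eqref{model}.
This is the equilibrium matching of \cite{DG}. Suppose that the characteristics on both sides are
bounded and satisfy $(\mathbf A_3)$. Then the affinity matrix is estimable at the rate $n^{-1/2}$
from one noisy measurement of each couple. The errors of two partners may be correlated. When $A$ is
invertible, Theorem~\ref{t:rate} also estimates the size of these errors.
\end{exem}

\begin{exem}[\textbf{Regression with a binary or bounded response}]
If $Y\in\{0,1\}$, then \eqref{model} is the logistic regression model with slope $A$ and an
arbitrary design. If $Y$ is bounded and $\nu$ is unknown, it is the proportional likelihood ratio
model \cite{LuoTsai}. Under $(\mathbf A_2)$ and $(\mathbf A_3)$, Theorem~\ref{t:clt} gives an
asymptotically Gaussian estimator of the slope. The covariates, the response, or both may be
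mismeasured.
\end{exem}

\begin{exem}[\textbf{Bounded spins with hidden Gaussian factors}]
Let the $\nu_j$ in \eqref{graph} be arbitrary probability measures on $[-1,1]$ with variances at
least $v_0>0$, and assume $(\mathbf G_1)$. This covers Ising, continuous and mixed models. Given the
other coordinates, $Z_j$ has density at least $e^{-2\lambda\sqrt s}$ with respect to $\nu_j$. Its
conditional variance is therefore at least $v_0e^{-2\lambda\sqrt s}$. Conditioning a linear form on
all coordinates except the one with the largest coefficient, we get $(\mathbf G_3)$ with
$\kappa=v_0e^{-2\lambda\sqrt s}/(2s)$. So Theorem~\ref{t:graph} applies. As $\Sigma$ is
unrestricted off the diagonal, the error may contain any number of unobserved Gaussian factors, such
as batch effects.
\end{exem}

\section{Comments on the assumptions}\label{s:comment}

Assumption $(\mathbf A_2)$ cannot be replaced by a Gaussian tail bound. Take $d_1=d_2=1$ and
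$0<\rho<1$. Let $Z$ be centered Gaussian with variances $v$ and covariance $\rho$. It satisfies
\eqref{model} with $A=\rho/(v^2-\rho^2)$. The choices $(v,\Sigma)=(1,2I)$ and $(v,\Sigma)=(2,I)$
give the same law for $U$ and different values of $A$. After rescaling, both laws satisfy
$\E e^{c|Z|^2}<\infty$ for all $c$ up to any prescribed value.

Our results have the following limits. The estimators use the bounds $\lambda,\kappa,\sigma$ and
$K$. The constant in Theorem~\ref{t:stab} and the number $r$ in Lemma~\ref{l:inj} come from
compactness and are not explicit. We make no claim about computing time or about semi-parametric
efficiency. Unknown error laws that are not Gaussian are not covered.

\section{Proofs}\label{s:proofs}

Throughout, $\omega=(A,P,\Sigma)$ and $\omega'=(A',P',\Sigma')$ belong to $\Omega$, and
$T=\Sigma-\Sigma'$. We write $C_q$ for constants that may also depend on $q\in\cQ$. Put
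\[
E_A=e^{x\cdot Ay+\tx\cdot A\ty},\qquad W_A=e^{(x+\tx)\cdot A(y+\ty)},\qquad
\varphi_{A,q}=q\,e^{x\cdot A\ty+\tx\cdot Ay}.
\]
Then $E_A\varphi_{A,q}=qW_A$, and $\varphi_{A,q}$ is symmetric in $(z,\tz)$.

By $(\mathbf A_1)$ and $(\mathbf A_2)$, the measure $e^{-x\cdot Ay}P$ is a positive multiple of a
product of probability measures. From now on we denote these by $\mu$ and $\nu$. They integrate
$e^{c|\cdot|^2}$ for every $c$. They are equivalent to the laws of $X$ and $Y$, so their covariance
matrices are positive definite by $(\mathbf A_3)$.

The measure $\bfm=E_A^{-1}\,(P\otimes P)$ is proportional to
$\mu(dx)\nu(dy)\mu(d\tx)\nu(d\ty)$. It is invariant under each of the exchanges
$x\leftrightarrow\tx$ and $y\leftrightarrow\ty$, and so is $W_A$. This proves \eqref{cross}:
\begin{equation}\label{zero}
\int\varphi_{A,q}\,d(P\otimes P)=\int qW_A\,d\bfm=0 .
\end{equation}

\subsection{Proof of Lemma~\ref{l:inj}}

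Suppose that $\Lambda_q^\omega(h)=0$ for all $q\in\cQ$, that is,
$\int W_A\,\sL_{A,h}q\,d\bfm=0$. Let $f$ and $g$ be polynomials in $x$ and $y$ respectively, and put
\[
q_0=(f(x)-f(\tx))(g(y)-g(\ty)).
\]
Let $\pi_k$ be the $k$th partial sum of the exponential series of $1/W_A$. It is a polynomial in
$x+\tx$ and $y+\ty$. Hence $\pi_kq_0\in\cQ$ and $\sL_{A,h}(\pi_kq_0)=\pi_k\sL_{A,h}q_0$. Letting
$k\to\infty$, dominated convergence gives $\int\sL_{A,h}q_0\,d\bfm=0$. This integral factorizes, and
we obtain
\begin{equation}\label{RM}
R_\mu(f)\cdot M R_\nu(g)=0,\qquad
M=\begin{pmatrix}Ah_4^\top A-h_1&-h_3\\-h_2&h_4\end{pmatrix},
\end{equation}
where $R_\mu(f)=\big(\Cov_\mu(x,f),\int\nabla f\,d\mu\big)\in\R^{2d_1}$ and $R_\nu$ is defined in
the same way.

We claim that $R_\mu$ is onto. Let $(a,a')$ be orthogonal to its range. Put
$\chi=a\cdot x-\int a\cdot x\,d\mu$ and $v=-a\cdot a'$. Taking $f=\chi^k$ gives
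\[
\int\chi^{k+1}d\mu=k\,v\int\chi^{k-1}d\mu,\qquad k\ge1 .
\]
So $v=\int\chi^2d\mu$, and $\chi$ has the moments of $\mathcal N(0,v)$. Since
$\int e^{c\chi^2}d\mu$ is finite for every $c$, we must have $v=0$. Then $a=0$, because the
covariance of $\mu$ is positive definite. Taking $f$ linear now gives $a'=0$, and the claim follows.
The same argument applies to $R_\nu$. Thus \eqref{RM} implies $M=0$, and so $h=0$.

For the second assertion, let $O_k$ be the set of $\omega$ at which the forms $\Lambda_q^\omega$
with $\deg q\le k$ have no common nonzero root. These sets increase with $k$. They are open, because
$\Lambda_q^\omega$ is continuous in $\omega$ by Lemma~\ref{l:compact}. They cover $\Omega$, by the
first assertion and the finite dimension of $\mathbb M^4$. By compactness, $O_k=\Omega$ for some
$k$. Take for $q_1,\dots,q_r$ a basis of the polynomials of degree at most $k$ in $\cQ$.
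\hfill$\Box$

\subsection{Proof of Theorem~\ref{t:stab}}

\subsubsection{\textbf{Identifiability}}
Suppose that $\Phi_\omega=\Phi_{\omega'}$. By \eqref{Lbound} and Jensen's inequality,
$\rho^{-2}\log L_P(\rho t)\to0$ as $\rho\to\infty$, for every $t\in\R^d$. The same holds for $P'$.
Hence $\Sigma=\Sigma'$, and then $P=P'$.

Put $\delta=A'-A$. The function $e^{-x\cdot\delta y}$ is the density of one product measure with
respect to another. It is therefore almost everywhere the product of a function of $x$ and a
function of $y$. This gives $x^-\cdot\delta y^-=0$ $\bfm$-almost everywhere. Integrating the square,
we get $\operatorname{tr}(\delta^\top\Cov_\mu\delta\Cov_\nu)=0$, so $\delta=0$.

\subsubsection{\textbf{The estimating equation at a wrong parameter}}
We use the complex Gaussian vector $\xi_T$ and the operators $\sH_T$ and $\Delta_T$ of
Lemma~\ref{l:heat}. The functions below are built from $E_A$ and the functions $\varphi_{\cdot,q}$
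by at most two operators $\sH$, together with boundedly many derivatives and multiplications. By
Lemma~\ref{l:heat}, there are $t_0>0$ and $c_0$, depending only on $\Omega$, with the following
property. When $\|T\|\le t_0$, each of these functions is $O(e^{c_0|\bz|^2})$, uniformly in
$\omega,\omega'$ for fixed $q$. Together with $(\mathbf A_2)$, this justifies Fubini's theorem and
differentiation under the integral sign. We also require $16c_1t_0\le1$, where
$c_1=(b+\sigma^2)\lambda^2+1$.

Assume $\|T\|\le t_0$. Let $\tilde P$ be the law on $\C^d$ of $Z+\xi_T$, where $Z\sim P$ is
independent of $\xi_T$. The choice of $t_0$ gives
\begin{equation}\label{tail}
\int e^{2c_1|z|^2}d\tilde P\le2^dK(4c_1).
\end{equation}
Define
\[
H_q(\omega,\omega')=\int\varphi_{A',q}\,d(\tilde P\otimes\tilde P)
=\int\sH_T\varphi_{A',q}\,d(P\otimes P).
\]
This is the expectation under $\omega$ of the estimating function for $A'$, corrected as if the
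error covariance were $\Sigma'$.

\begin{lem}\label{l:upper}
For $f\in\cH$, the function $\sG_q^{\omega'}f$ is entire and
\begin{equation}\label{Gbound}
|\sG_q^{\omega'}f(\tz)|\le C_q\|f\|_{\cH}\,e^{c_1|\tz|^2}.
\end{equation}
If $\|T\|\le t_0$, then
\begin{equation}\label{HG}
H_q(\omega,\omega')=\int\sG_q^{\omega'}(\Phi_\omega-\Phi_{\omega'})\;d(\tilde P+P').
\end{equation}
Consequently $|H_q(\omega,\omega')|\le C_q\|\Phi_\omega-\Phi_{\omega'}\|_{\cH}$.
\end{lem}

\begin{proof}
By \eqref{rk}, the function $f(\zeta)e^{-\zeta\cdot\Sigma'\zeta/2}$ is bounded by
$\|f\|_{\cH}e^{(b+\sigma^2)|\zeta|^2/2}$. By Cauchy's inequalities on unit polydiscs, its
derivatives of order at most $\deg q$ are bounded by $C_q\|f\|_{\cH}e^{(b+\sigma^2)|\zeta|^2}$. In
\eqref{G} they are evaluated at a point with $|\zeta|\le\lambda|\tz|$ and multiplied by polynomials
in $\tz$. This gives \eqref{Gbound}.

The Laplace transform of $\tilde P$ is
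$L_P(\zeta)e^{\zeta\cdot T\zeta/2}=\Phi_\omega(\zeta)e^{-\zeta\cdot\Sigma'\zeta/2}$. That of $P'$ is
$\Phi_{\omega'}(\zeta)e^{-\zeta\cdot\Sigma'\zeta/2}$. Moreover
$\varphi_{A',q}(z,\tz)=q(z,\tz)e^{\zeta\cdot z}$ with $\zeta=(A'\ty,A'^\top\tx)$. Hence
\begin{equation}\label{partial}
\int\varphi_{A',q}(z,\tz)\,\tilde P(dz)=\sG_q^{\omega'}\Phi_\omega(\tz),\qquad
\int\varphi_{A',q}(z,\tz)\,P'(dz)=\sG_q^{\omega'}\Phi_{\omega'}(\tz).
\end{equation}
Apply \eqref{zero} to $\omega'$, and use the symmetry of $\varphi_{A',q}$. This gives
\[
H_q(\omega,\omega')=\int\varphi_{A',q}\,d\big((\tilde P-P')\otimes(\tilde P+P')\big),
\]
which is \eqref{HG}. The last bound follows from \eqref{Gbound}, \eqref{tail} and
$(\mathbf A_2)$.
\end{proof}

\subsubsection{\textbf{Exact linearization}}
A Taylor expansion in $T$ would leave a remainder of order $\|T\|^2$, which need not be small
compared with $|h(\omega,\omega')|$. The next lemma has no remainder.

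\begin{lem}\label{l:lin}
For $\|T\|\le t_0$ there are linear forms $\Lambda_q^{\omega,\omega'}$ on $\mathbb M^4$ such that
\[
H_q(\omega,\omega')=\Lambda_q^{\omega,\omega'}\big(h(\omega,\omega')\big).
\]
If $\omega_k\to\omega$ and $\omega_k'\to\omega$, then
$\Lambda_q^{\omega_k,\omega_k'}\to\Lambda_q^\omega$, the form defined in \eqref{Lambda}.
\end{lem}

\begin{proof}
For $h\in\mathbb M^4$, let $\sD_h$ be the sum of the operator
\[
(h_2y)\cdot\nabla_x+\tfrac12(Ay)\cdot(h_2y)+(h_3^\top x)\cdot\nabla_y
+\tfrac12(A^\top x)\cdot(h_3^\top x)-\nabla_x\cdot h_4\nabla_y
\]
and of the same operator in the variables $(\tx,\ty)$. Let $T^\circ$ be the block diagonal matrix
with blocks $T_{11}$ and $T_{22}$, so that $\|T^\circ\|\le\|T\|$. We have
$\nabla_xE_A=E_AAy$ and $\nabla_yE_A=E_AA^\top x$. For $h=h(\omega,\omega')$ and any entire function
$F$, Leibniz's rule therefore gives
\begin{equation}\label{comm}
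\Delta_{T^\circ}(E_AF)-E_A\,\Delta_TF=E_A\,\sD_hF .
\end{equation}

Put $F_t=\sH_{(1-t)T}\,\varphi_{A',q}$ and
\[
I(t)=\int\sH_{tT^\circ}(E_AF_t)\,d\bfm,\qquad0\le t\le1 .
\]
Then $I(0)=H_q(\omega,\omega')$. By Lemma~\ref{l:heat} and \eqref{comm},
\[
I'(t)=\int\sH_{tT^\circ}(E_A\,\sD_hF_t)\,d\bfm .
\]
The $x$ and $y$ parts of $\xi_{T^\circ}$ are independent, so $\sH_{T^\circ}$ commutes with the
exchange $x\leftrightarrow\tx$. The function $E_A\varphi_{A,q}=qW_A$ changes sign under this
exchange. Hence $\int\sH_{T^\circ}(E_A\varphi_{A,q})\,d\bfm=0$, and
\[
I(1)=\int\sH_{T^\circ}\big(E_A(\varphi_{A',q}-\varphi_{A,q})\big)\,d\bfm .
\]
Write $A_t=A+t(A'-A)$, and express $\varphi_{A',q}-\varphi_{A,q}$ as the integral of
$\partial_t\varphi_{A_t,q}$. The identity $I(0)=I(1)-\int_0^1I'(t)\,dt$ then gives the first
assertion, with
\begin{multline*}
\Lambda_q^{\omega,\omega'}(h)=\int_0^1\!\!\int\Big[\sH_{T^\circ}\big(E_A\,
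(x\cdot h_1\ty+\tx\cdot h_1y)\,\varphi_{A_t,q}\big)\\
-\sH_{tT^\circ}\big(E_A\,\sD_hF_t\big)\Big]\,d\bfm\,dt .
\end{multline*}
This formula makes sense for every $h\in\mathbb M^4$ and is linear in $h$.

If $\omega_k$ and $\omega_k'$ tend to $\omega$, then $T_k\to0$. By Lemmas~\ref{l:compact}
and~\ref{l:heat}, $\Lambda_q^{\omega_k,\omega_k'}(h)$ tends to
\begin{equation}\label{limit}
\int\Big[(x\cdot h_1\ty+\tx\cdot h_1y)\,qW_A-E_A\,\sD_h\big(E_A^{-1}qW_A\big)\Big]\,d\bfm .
\end{equation}
It remains to identify this limit. Conjugation by $E_A$ replaces $\nabla_x$ by $\nabla_x-Ay$ and
$\nabla_y$ by $\nabla_y-A^\top x$ in $\sD_h$, and similarly for the variables $(\tx,\ty)$. After
expansion, some terms involve only $x,\tx$ and their derivatives. They preserve the antisymmetry of
$qW_A$ in $(y,\ty)$, so their integral is zero. The same holds for the terms that involve only
$y,\ty$ and their derivatives. The remaining terms of $E_A\sD_hE_A^{-1}$ are
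\[
(h_2y)\cdot\nabla_x+(h_3^\top x)\cdot\nabla_y-\nabla_x\cdot h_4\nabla_y-x\cdot Ah_4^\top Ay
\]
and their copies in $(\tx,\ty)$.

Let $\alpha$ stand for $x_i$ or $\partial_{x_i}$, and $\beta$ for $y_j$ or $\partial_{y_j}$. Then
\begin{align*}
\alpha\beta+\tilde\alpha\tilde\beta
&=\tfrac12(\alpha+\tilde\alpha)(\beta+\tilde\beta)
+\tfrac12(\alpha-\tilde\alpha)(\beta-\tilde\beta),\\
\alpha\tilde\beta+\tilde\alpha\beta
&=\tfrac12(\alpha+\tilde\alpha)(\beta+\tilde\beta)
-\tfrac12(\alpha-\tilde\alpha)(\beta-\tilde\beta).
\end{align*}
The operator $(\alpha+\tilde\alpha)(\beta+\tilde\beta)$ preserves antisymmetry, so it contributes
zero. Thus \eqref{limit} equals $\frac12\int\sL_{A,h}(qW_A)\,d\bfm$. Finally,
$\nabla_x^-W_A=0$ and $\nabla_y^-W_A=0$. So \eqref{limit} equals
$\frac12\int W_A\,\sL_{A,h}q\,d\bfm=\Lambda_q^\omega(h)$.
\end{proof}

\subsubsection{\textbf{End of the proof}}
Suppose that the inequality of Theorem~\ref{t:stab} fails for every $C$. Then there are
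$\omega_k,\omega_k'$ such that $h^{(k)}=h(\omega_k,\omega_k')$ satisfies
\[
|h^{(k)}|>k\,\|\Phi_{\omega_k}-\Phi_{\omega_k'}\|_{\cH}.
\]
The sequence $|h^{(k)}|$ is bounded, so $\|\Phi_{\omega_k}-\Phi_{\omega_k'}\|_{\cH}\to0$. Along a
subsequence, $\omega_k\to\omega$, $\omega_k'\to\omega'$ and $h^{(k)}/|h^{(k)}|\to h$ with $|h|=1$.
By continuity $\Phi_\omega=\Phi_{\omega'}$, so $\omega=\omega'$. In particular
$\|T_k\|\le t_0$ for large $k$. For each $q\in\cQ$, Lemmas~\ref{l:lin} and~\ref{l:upper} give
\[
|\Lambda_q^\omega(h)|=\lim_k\frac{|H_q(\omega_k,\omega_k')|}{|h^{(k)}|}\le\lim_k\frac{C_q}{k}=0 .
\]
This contradicts Lemma~\ref{l:inj}. \hfill$\Box$

\subsection{Proofs of Theorems~\ref{t:rate} and~\ref{t:graph}}

\subsubsection{\textbf{Upper bounds in Theorem~\ref{t:rate}}}
By the definition of $\widehat\omega$,
\begin{equation}\label{mindist}
\|\Phi_{\widehat\omega}-\Phi_\omega\|_{\cH}\le2\,\|\widehat\Phi_n-\Phi_\omega\|_{\cH}.
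\end{equation}
Part 1) follows from \eqref{var} and Theorem~\ref{t:stab}. For part 2), put
$T=\Sigma-\widehat\Sigma$ and use $\|T_{11}\|\le\|T_{11}A\|\,\|A^{-1}\|$ and
$\|T_{22}\|\le\|A^{-1}\|\,\|AT_{22}\|$.

\subsubsection{\textbf{Upper bound in Theorem~\ref{t:graph}}}
Let $N_j$ be the support of $\theta_j$. Consider a set $J\supset N_j$ with $|J|=2s$ and
$j\notin J$. By \eqref{graph}, the measure $e^{-z_j\,\theta_j\cdot z}P(dz)$ is the product of
$\nu_j$ and a measure on the other coordinates. This remains true after integrating out the
coordinates outside $J\cup\{j\}$. So $(Z_j,Z_J)$ satisfies $(\mathbf A_1)$ with the matrix
$(\theta_{jk})_{k\in J}$. H\"older's inequality gives $(\mathbf A_2)$, condition $(\mathbf G_3)$
gives $(\mathbf A_3)$, and a bound on the trace gives $(\mathbf A_4)$. The corresponding triple
$\omega_{j,J}$ therefore lies in $\Omega_s$.

Each block has at least $n/(2B)$ observations. Put $\tau=(8VB/n)^{1/2}$. By \eqref{var} and Markov's
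inequality, each event $\|\widehat\Phi^{\,l}_{j,J}-\Phi_{\omega_{j,J}}\|_{\cH}>\tau$ has probability
at most $1/4$. By Hoeffding's inequality,
\[
\mathbb P\big(M_{j,J}(\omega_{j,J})>\tau\big)\le e^{-B/8}.
\]
There are at most $p^{2s+1}$ pairs $(j,J)$. So, with probability at least $1-\eta$, we have
$M_{j,J}(\omega_{j,J})\le\tau$ for all $j$ and all such $J\supset N_j$. We work on this event.

Fix $j$. Any set $N\supset N_j$ of $s$ nodes with $j\notin N$, together with $a=\theta_j$ and the
triples $\omega_{j,J}$, is a candidate whose criterion is at most $\tau$. The selected candidate
$(\widehat N,\widehat\theta_j,(\widehat\omega_J)_J)$ therefore also has criterion at most $\tau$.
Choose $J\supset\widehat N\cup N_j$ with $|J|=2s$ and $j\notin J$. Both
$M_{j,J}(\widehat\omega_J)$ and $M_{j,J}(\omega_{j,J})$ are at most $\tau$. Since $B$ is odd, some
block is within distance $\tau$ of both transforms. Hence
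$\|\Phi_{\widehat\omega_J}-\Phi_{\omega_{j,J}}\|_{\cH}\le2\tau$.

Both $\widehat\theta_j$ and $\theta_j$ vanish outside $J$. Theorem~\ref{t:stab} for $\Omega_s$ thus
gives $|\widehat\theta_j-\theta_j|\le2C\tau$. We conclude by noting that
$B\le8(2s+1)\log(p/\eta)+2$.

\subsubsection{\textbf{Lower bounds}}
Take $\Sigma=0$. Let $P_0$ be uniform on $\{-1,1\}^p$, put $\rho=\tanh t$, and let
$P_k=(1+\rho z_1z_k)P_0$ for $2\le k\le p$. The law $P_k$ has the single interaction
$\theta_{1k}=t$. Its covariance matrix is $\succeq(1-\rho)I\succeq I/2$, so all these laws belong to
$\mathcal G$. The variables $z_1z_k$ are independent under $P_0$. Hence the mixture
$\bar P=(p-1)^{-1}\sum_kP_k^{\otimes n}$ satisfies
\[
\chi^2(\bar P,P_0^{\otimes n})=\frac{(1+\rho^2)^n-1}{p-1}\le\frac{e^{nt^2}-1}{p-1}\le1 .
\]
The total variation distance is then at most $1/2$. So the test that rejects $P_0$ when
$|\widehat\theta_1|\ge t/2$ errs with probability at least $1/4$ under one of $P_0,P_2,\dots,P_p$.
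This proves part 2) of Theorem~\ref{t:graph}. Part 3) of Theorem~\ref{t:rate} follows in the same
way from the uniform law $P_0$ on $\{-1,1\}^d$ and the single alternative $(1+\rho x_1y_1)P_0$.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{t:clt}}

By \eqref{Gbound}, $\ell^{\omega'}$ is a bounded linear map on $\cH$. By \eqref{partial} and
\eqref{zero}, $\ell^{\omega'}(\Phi_{\omega'})=0$ for every $\omega'\in\Omega$. Hence
$\psi^\omega(U)$ is centered under $\omega$. It is square integrable because
$\E_\omega\|\mathsf e_U\|^2_{\cH}\le V$.

Fix $\omega$ and let $\omega'\to\omega$. By \eqref{Gbound} and Cauchy's inequalities, the functions
$\sG_q^{\omega'}f$ with $\|f\|_{\cH}\le1$ are locally equicontinuous. By \eqref{G},
$\sG_q^{\omega'}f-\sG_q^\omega f$ tends to zero locally uniformly, and uniformly in such $f$. Both
$P'$ and $\tilde P$ converge weakly to $P$. Lemma~\ref{l:compact} and \eqref{tail} now give two
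conclusions. First, $\ell^{\omega'}\to\ell^\omega$ in operator norm. Second, replacing $\tilde P$ by
$P'$ in \eqref{HG},
\[
\big(H_{q_l}(\omega,\omega')\big)_{l\le r}=\ell^{\omega'}(\Phi_\omega-\Phi_{\omega'})
+o\big(\|\Phi_\omega-\Phi_{\omega'}\|_{\cH}\big).
\]
By Lemma~\ref{l:lin}, the left side is
$\Lambda^\omega h(\omega,\omega')+o(|h(\omega,\omega')|)$. Applying $\Gamma^{\omega'}$ and using
Theorem~\ref{t:stab}, we obtain
\begin{equation}\label{onestep}
\Gamma^{\omega'}\ell^{\omega'}(\Phi_\omega)=A'-A+o\big(\|\Phi_\omega-\Phi_{\omega'}\|_{\cH}\big).
\end{equation}

By \eqref{var} and \eqref{mindist}, both $\|\widehat\Phi_n-\Phi_\omega\|_{\cH}$ and
$\|\Phi_{\widehat\omega}-\Phi_\omega\|_{\cH}$ are $O_P(n^{-1/2})$. The map
$\omega\mapsto\Phi_\omega$ is continuous and injective on a compact set, so
$\widehat\omega\to\omega$ in probability. Taking $\omega'=\widehat\omega$ in \eqref{onestep},
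\begin{align*}
\widehat A_2-A&=\widehat A_1-A-\Gamma^{\widehat\omega}\ell^{\widehat\omega}(\Phi_\omega)
-\Gamma^{\widehat\omega}\ell^{\widehat\omega}(\widehat\Phi_n-\Phi_\omega)\\
&=-\Gamma^\omega\ell^\omega(\widehat\Phi_n-\Phi_\omega)+o_P(n^{-1/2}).
\end{align*}
This is the stated expansion, and the central limit theorem applies. Finally,
$\|\psi^{\widehat\omega}(U_i)-\psi^\omega(U_i)\|\le o_P(1)\,\|\mathsf e_{U_i}\|_{\cH}$ uniformly in
$i$. The law of large numbers then gives the consistency of the empirical covariance.
\hfill$\Box$

\section{Appendix}

\begin{lem}\label{l:compact}
\textbf{1)} Let $Q_k\to Q$ weakly on a Euclidean space, with
$\sup_k\int e^{2c|\cdot|^2}dQ_k<\infty$ for some $c>0$. Let $\mathcal F$ be a locally equicontinuous
family of functions bounded by $Ce^{c|\cdot|^2}$. Then
$\sup_{f\in\mathcal F}|\int f\,d(Q_k-Q)|\to0$. If continuous functions $f_k$ with the same bound
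tend to $f$ locally uniformly, then $\int f_k\,dQ_k\to\int f\,dQ$.

\noindent\textbf{2)} The set $\Omega$ is compact and metrizable.
\end{lem}

\begin{proof}
Outside a ball of radius $\rho$, the integrals in 1) are $O(e^{-c\rho^2})$, uniformly in $k$ and
$f$. After multiplication by a continuous cut-off, the family is relatively compact for the uniform
norm, by the Arzel\`a--Ascoli theorem. Both assertions then follow from weak convergence.

For 2), $(\mathbf A_2)$ gives tightness, and it passes to weak limits by lower semicontinuity. By
1), $(\mathbf A_3)$ passes to the limit. Also by 1), the finite measures
$m_k=e^{-x\cdot A_ky}P_k$ converge weakly to $m=e^{-x\cdot Ay}P$. The product property means that
\[
m_k(\R^d)\int f(x)g(y)\,dm_k=\int f(x)\,dm_k\int g(y)\,dm_k
\]
for all bounded continuous $f$ and $g$. It therefore passes to the limit too.
\end{proof}

The next lemma uses the representation of Gaussian deconvolution by imaginary errors; see Stefanski
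\cite{Stef}. Let $T=T_+-T_-$ be a real symmetric $d\times d$ matrix, split into its positive and
negative parts. With independent standard Gaussian vectors $g$ and $g'$, put
\[
\xi_T=T_+^{1/2}g+iT_-^{1/2}g' .
\]
Then $\E e^{\zeta\cdot\xi_T}=e^{\zeta\cdot T\zeta/2}$ and $|\xi_T|^2\le\|T\|(|g|^2+|g'|^2)$. Let
$\tilde\xi_T$ be an independent copy of $\xi_T$. For an entire function $F$ on $\C^{2d}$, define
\[
\sH_TF(z,\tz)=\E F(z+\xi_T,\tz+\tilde\xi_T),\qquad
\Delta_T=\tfrac12\big(\nabla_z\cdot T\nabla_z+\nabla_{\tz}\cdot T\nabla_{\tz}\big),
\]
and put $N_c(F)=\sup_{\bz}|F(\bz)|e^{-c|\bz|^2}$.

\begin{lem}\label{l:heat}
Let $c>0$ and $N_c(F)<\infty$.

\noindent\textbf{1)} If $\sD$ is a differential operator with polynomial coefficients, then
$N_{2c}(\sD F)\le C(\sD,c)N_c(F)$.

\noindent\textbf{2)} If $c\|T\|\le1/8$, then $\sH_TF$ is entire and
$N_{2c}(\sH_TF)\le4^dN_c(F)$.

\noindent\textbf{3)} If $c\|T\|\le1/16$, then
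$\partial_t\sH_{tT}F=\sH_{tT}\Delta_TF=\Delta_T\sH_{tT}F$ for $0<t<1$.

\noindent\textbf{4)} If $T_k\to0$, $\sup_kN_c(F_k)<\infty$ and $F_k\to F$ locally uniformly, then
$\sH_{T_k}F_k\to F$ locally uniformly, together with all derivatives.
\end{lem}

\begin{proof}
Part 1) follows from Cauchy's inequalities on unit polydiscs. For 2), use
$|\bz+\xi|^2\le2|\bz|^2+2|\xi|^2$ and
\[
\E e^{2c(|\xi_T|^2+|\tilde\xi_T|^2)}\le(1-4c\|T\|)^{-2d}\le4^d .
\]
For 3), write $\xi_{tT}=\sqrt t\,\xi_T$ and differentiate under the expectation, which is allowed by
1) and 2). Then use Gaussian integration by parts and $\E\,\xi_T\xi_T^\top=T$. Part 4) follows from
dominated convergence and Cauchy's inequalities.
\end{proof}

\end{document}
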